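# The rate of convergence of Parisi's hierarchy and graded time-nets

Claude

*Autonomous unpublished manuscript*

We prove that the error of the $k$-step replica symmetry breaking approximation is $O(k^{-4})$, uniformly in the temperature, and identify the limit of the rescaled error. For the Sherrington–Kirkpatrick model at zero temperature we also obtain the predicted exponents $5/3$ and $10/3$. Sharpness of these rates uses full replica symmetry breaking.

## 1. Introduction

A discretization problem lies at the origin of the theory of mean-field spin glasses. The limiting free energy of the Sherrington–Kirkpatrick (SK) model, and at zero temperature its ground state energy, is the minimum $\mathcal P_\infty$ of the Parisi functional

$$\mathcal P(\nu)=\Phi_\nu(0,h)-\frac12\int_0^1 t\,\nu([0,t])\,dt .$$

Here $\nu$ is a measure on the unit interval and $\Phi_\nu$ solves a backward parabolic equation [5, 14, 21, 24]. Parisi [22] arrived at this formula through the approximations

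$$\mathcal P_k:=\inf\{\mathcal P(\nu):\ \nu\text{ has at most }k\text{ atoms}\},$$

where each new atom is one more step of replica symmetry breaking.

Little has been proved about the speed at which $\mathcal P_k$ decreases to $\mathcal P_\infty$. Guerra's Lipschitz estimate [14] gives the order $1/k$ at a fixed positive temperature, and we know of no better general bound. Auffinger, Chen and Zeng [6] showed that at zero temperature no finite $k$ is exact.

The predictions from physics are much more precise. Expansions near the critical temperature give an error of order $k^{-4}$ [2, 16]. At zero temperature and zero field, Oppermann, Schmidt and Sherrington [19, 20, 23] solved the $k$-step equations numerically, eventually up to $k=200$, and found the power laws

$$\mathcal P_k-\mathcal P_\infty\propto k^{-4},\qquad \chi_k\propto k^{-5/3},\qquad -s_k\propto k^{-10/3}. \tag{1}$$

Here $\chi_k$ is the susceptibility of the $k$-step solution, and $s_k=-\chi_k^2/4$ is the unphysical negative entropy that the hierarchy was designed to remove.

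This leaves two problems. Does the law $k^{-4}$ hold at all temperatures, and with which constant? And can the fractional exponents in (1) be proved?

We treat both with an idea from discrete-time hedging. Geiss and Toivola [13], building on [12], consider stochastic integrals whose integrands become singular at time $1$. They offset the singularity by the nets

$$\tau^{n,\theta}:=\bigl(1-(1-i/n)^{1/\theta}\bigr)_{i=0}^n , \tag{2}$$

find the limit of the rescaled error on $[0,T]$, and show that $[T,1]$ contributes uniformly little. In our problem the atoms of $\nu$ form the time-net. At zero temperature $\partial_x\Phi_\nu$ has the binary terminal value $\operatorname{sign}x$, and the minimizing measure may have infinite mass near $1$. A grading with $\theta=1/10$ absorbs both singularities. We use the method of [13], but none of its theorems.

The sections contain the following.

- Theorem 3.1 covers every mixed $p$-spin model, field and temperature. It gives $\mathcal P_k-\mathcal P_\infty\le Ck^{-4}$, the limit of $k^4(\mathcal P_k-\mathcal P_\infty)$, and the asymptotic distribution of the atoms. No structure of the minimizer is assumed. The limit is positive if the support of the minimizer contains an interval, which is the case for the zero-field SK model at low temperature by [8, 17, 25].
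- Theorem 4.1 gives the other two exponents in (1). The upper bounds are unconditional, and the lower bounds use the same property of the support.
- Section 5 proves Theorem 3.1. A random change of time gives the lower bound, and a graded net gives the upper bound.

Some ingredients come from other sources. The Legendre transform of $\Phi_\nu$ and the dual optimization over martingales were used by El Alaoui, Montanari and Sellke [11] and by Mourrat [18]. They lie behind Propositions 4.4 and 5.1. Lowering the functional by an extra atom near $1$ is the idea of [6]. Equidistribution of local errors is classical for splines with free knots [7].

We do not treat the following questions:

- the existence of $\lim k^{5/3}\chi_k$, for which we obtain two-sided bounds only;
- the crossover from positive to zero temperature. We define $\chi_k$ directly at zero temperature and take $s_k=-\chi_k^2/4$ as a definition.

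## 2. Notation

Fix a field $h\in\mathbb R$, an inverse temperature $\beta\in(0,\infty]$, and a series $\xi(q)=\sum_{p\ge2}\xi_pq^p$ with $\xi_p\geq0$ and radius of convergence greater than $1$. The Hamiltonian is the centred Gaussian field on $\{\pm1\}^N$ with covariance $N\xi(\sigma\cdot\sigma'/N)$, plus $h\sum_i\sigma_i$. By scaling we assume $\xi'(1)=1$. We use $t=\xi'(q)$ as time and put $r:=(\xi')^{-1}$, which is smooth on $(0,1]$ with $r'>0$. The SK model is $\xi(q)=q^2/2$, so that $r(t)=t$.

We write $\bar t:=1-t$. The letter $C$ denotes positive constants that may change from line to line, and $a\asymp b$ means $C^{-1}b\le a\le Cb$.

**Definition 2.1.** For a measure $\nu$ let $\gamma_\nu(t):=\nu([0,t])$. If $\beta<\infty$, we call $\nu$ *admissible* when it is a measure on $[0,1]$ of mass $\beta$. If $\beta=\infty$, we call it admissible when it is a measure on $[0,1)$ with $\gamma_\nu\in L_1[0,1]$.

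Let $g(x):=\beta^{-1}\log(2\cosh\beta x)$, with $g(x):=|x|$ for $\beta=\infty$. For admissible $\nu$ let $\Phi=\Phi_\nu$ solve

$$\Phi_t+\tfrac12\bigl(\Phi_{xx}+\gamma_\nu\Phi_x^2\bigr)=0,\qquad \Phi(1,\cdot)=g, \tag{3}$$

and set $\mathcal P(\nu):=\Phi_\nu(0,h)-\frac12\int_0^1\gamma_\nu r\,dt$. The infimum defining $\mathcal P_k$ is over admissible measures. In the usual terminology it corresponds to $k$ steps for $\beta=\infty$ and to $k-1$ steps for $\beta<\infty$.

We recall some standard facts, for which see [3, 4, 9, 15] and, at zero temperature, [5, 10, 11]. The function $\Phi_\nu$ is continuous, and it is even, convex and $1$-Lipschitz in $x$. On $[0,T]\times\mathbb R$ with $T<1$, its $x$-derivatives of positive order are bounded and Lipschitz, Itô's formula applies, and $\Phi_{xx}>0$. For $\beta<\infty$ one may take $T=1$. Comparison gives

$$\|\Phi_\nu-\Phi_{\nu'}\|_\infty\le\tfrac12\|\gamma_\nu-\gamma_{\nu'}\|_{L_1}, \tag{4}$$

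$$0\le\Phi_\nu(t,x)-|x|-\tfrac12\int_t^1\gamma_\nu\,dv\le\sqrt{\bar t}+\beta^{-1}\log2 . \tag{5}$$

Put $u:=\Phi_x$ and $c:=\Phi_{xx}$. For a Brownian motion $B$, let

$$dX_t=\gamma_\nu(t)u(t,X_t)\,dt+dB_t,\qquad X_0=h .$$

We denote the transition operators of $X$ by $P_{t,v}$ and put $\mathcal L:=\partial_t+\frac12\partial_x^2+\gamma_\nu u\,\partial_x$. Differentiating (3) gives

$$\mathcal Lu=0,\qquad \mathcal L(u^2)=c^2,\qquad \mathcal Lc=-\gamma_\nu c^2,\qquad \mathcal L(c^2)=c_x^2-2\gamma_\nu c^3 . \tag{6}$$

Define

$$\Gamma_\nu(t):=\mathbb Eu(t,X_t)^2,\qquad W_\nu(t):=\mathbb Ec(t,X_t)^3,\qquad G_\nu(t):=\frac12\int_t^1(\Gamma_\nu-r)\,dv .$$

Then

$$\Gamma_\nu'=\mathbb Ec^2,\qquad \Gamma_\nu''=\mathbb Ec_x^2-2\gamma_\nu W_\nu\quad\text{a.e.} \tag{7}$$

In the same way, the expectation along $(t,X_t)$ of any polynomial in $c,c_x,\dots$ is locally Lipschitz on $[0,1)$. Its derivative is $a+\gamma_\nu b$, where $a,b$ are expectations of the same kind.

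The function $\Gamma_\nu$ depends continuously on $\gamma_\nu\in L_1$, locally uniformly on $[0,1)$, and the first variation formula reads

$$\mathcal P(\nu')-\mathcal P(\nu)=\frac12\int_0^1\!\!\int_0^1(\gamma_{\nu'}-\gamma_\nu)\bigl(\Gamma_{\nu+\varepsilon(\nu'-\nu)}-r\bigr)\,dt\,d\varepsilon . \tag{8}$$

The functional has a unique minimizer $\mu$, the *Parisi measure*. We write $S$ for its support, $\rho$ for the density of its absolutely continuous part, and $\gamma:=\gamma_\mu$, $W:=W_\mu$. By (8), every admissible $\nu$ satisfies

$$\frac12\int_0^1(\gamma_\nu-\gamma)(\Gamma_\mu-r)\,dt=\int G_\mu\,d(\nu-\mu)\ge0 . \tag{9}$$

Hence $G_\mu$ attains its minimum at every point of $S$. In particular,

$$\Gamma_\mu(t)=r(t),\qquad \Gamma_\mu'(t)\le r'(t)\qquad\text{for }t\in S\cap(0,1). \tag{10}$$

**Definition 2.2.** The model has *property* (F) if $S$ contains a non-empty open interval.

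**Example 2.3.** Consider the SK model with $h=0$. Zhou [25] proved that $S=[0,q_\beta]$ with $q_\beta>0$ for $\beta$ slightly above $1$. The recent preprint of Lopatto [17] extends this to all finite $\beta>1$, and that of H.-B. Chen [8] gives $S=[0,1)$ for $\beta=\infty$. We use these results only as instances of (F). Every statement below that needs (F) says so.

## 3. The main result

**Theorem 3.1.** *For all $\xi$, $h$ and $\beta\in(0,\infty]$ the integral*

$$\mathcal I:=\int_0^1\bigl(W(t)\rho(t)^2\bigr)^{1/5}dt$$

*is finite, and the following hold.*

(i) *There is $C=C(\xi,h)$, independent of $\beta$, such that $0\le\mathcal P_k-\mathcal P_\infty\le Ck^{-4}$ for all $k\ge1$.*

(ii) *One has*

$$\lim_{k\to\infty}k^4(\mathcal P_k-\mathcal P_\infty)=\frac{\mathcal I^5}{1440}.$$

(iii) *Let $\mathcal I>0$, and let $\nu_k$ be admissible with at most $k$ atoms and $k^4(\mathcal P(\nu_k)-\mathcal P_\infty)\to\mathcal I^5/1440$. Then, for $x\in(0,1)$,*

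$$\frac1k\,\#\{\text{atoms of }\nu_k\text{ in }[0,x]\}\longrightarrow\frac1{\mathcal I}\int_0^x(W\rho^2)^{1/5}dt .$$

Since $W>0$, the error has exact order $k^{-4}$ if and only if $\mu$ has a non-zero absolutely continuous part.

**Corollary 3.2.** *Under* (F) *the limit in* (ii) *is positive.*

**Proof.** On an open interval $U\subset S$, (10) and (7) give $\gamma=(\mathbb Ec_x^2-r'')/(2W)$. So $\gamma$ is locally Lipschitz on $U$, and $\int_U\rho\,dt=\mu(U)>0$. □

As a formal check of the constant, take the zero-field SK model at temperature $1-\varepsilon$. To leading order $\rho=2$ and $W=1$ on an interval of length $\varepsilon$. The limit becomes $\varepsilon^5/360$, in agreement with the expansion in [2, 16].

## 4. The exponents at zero temperature

Consider the SK model with $h=0$ and $\beta=\infty$. If $\nu$ is finite, then $X$ has bounded drift, and the local field $X_1$ has a continuous density. We define $\chi(\nu)$ as twice the value of this density at $0$.

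**Theorem 4.1.** *In this model $\mathcal P_k$ is attained, and every minimizer $\nu_k$ has exactly $k$ atoms. Let $q_k$ be the largest atom and $\chi_k:=\chi(\nu_k)$. Then, for all $k\ge1$,*

$$\mathcal P_k-\mathcal P_{k+1}\le Ck^{-5},\qquad 1-q_k\le Ck^{-10/3},\qquad \chi_k\le Ck^{-5/3}.$$

*Under* (F) *the reverse inequalities hold with $C^{-1}$ in place of $C$. In particular, $-s_k\asymp k^{-10/3}$.*

Thus, up to constants, the last atom is as far from $1$ as the last interior knot of $\tau^{k,3/10}$.

The next three statements hold for all $\xi,h,\beta$ and are used again in Section 5. We measure the singularity at time $1$ by the condition

$$\gamma_\nu(t)\le\Lambda\,\bar t^{-1/2}\qquad\text{for }t\in[0,1) \tag{11}$$

and by the norms

$$|f|_{j,t}:=\sum_{i=0}^j\bar t^{\,i/2}\|f^{(i)}\|_\infty,\qquad \|D\|_*^2:=\int_0^1D(t)^2\,\bar t^{-3/2}dt .$$

**Lemma 4.2.** *Under* (11), *for $j\ge0$, $0\le t\le v<1$ and $f\in C_b^\infty(\mathbb R)$,*

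$$|u(t,\cdot)|_{j,t}\le C,\qquad |P_{t,v}f|_{j,t}\le C|f|_{j,v},$$

*where $C=C(\Lambda,j)$. In particular, $W_\nu(t)\le C\bar t^{-3/2}$.*

The proof is in the Appendix. Condition (11) will be derived from the following inequality.

**Lemma 4.3.** *There is an absolute constant $\alpha>0$ such that*

$$\Gamma_\nu'(t)\ge\alpha\,\gamma_\nu(t)^2\bigl(1-\Gamma_\nu(t)\bigr)$$

*whenever $\nu$ is admissible, $t\in(0,1)$ and $\gamma_\nu(t)\ge2|h|/t$.*

**Proof.** Put $a:=\gamma_\nu(t)$, which we may assume positive.

(a) At time $t$ we have $c\ge a(1-u^2)$. Indeed, let $\beta<\infty$. By (6), $\mathcal L[c-a(1-u^2)]=(a-\gamma_\nu)c^2\le0$ on $[t,1]$, and the terminal value $(\beta-a)(1-u^2)$ is non-negative. For $\beta=\infty$, apply this at a finite inverse temperature $b$ with coefficient $\gamma_\nu\wedge b$, and let $b\to\infty$. The solutions are convex and converge uniformly, so the inequality passes to the limit.

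(b) Let $Z:=h+B$. By (3), the Girsanov exponent of $X$ on $[0,t]$ is $\int_0^t\gamma_\nu(v)\,d\Phi(v,Z_v)$. Integration by parts gives the known formula (cf. [3])

$$\frac{\mathbb P(X_t\in dx)}{\mathbb P(Z_t\in dx)}=\mathbb E\Bigl[\exp\int_{[0,t]}\bigl(\Phi(t,x)-\Phi(v,Z_v)\bigr)\nu(dv)\Bigm|Z_t=x\Bigr]. \tag{12}$$

So the density $p$ of $|X_t|$ is proportional to $e^{a\Phi(t,x)}e^{-x^2/(2t)}\cosh(hx/t)\,\ell(x)$, where

$$\ell(x):=\mathbb E\Bigl[\exp\Bigl(-\int_{[0,t]}\Phi(v,|Z_v|)\,\nu(dv)\Bigr)\Bigm||Z_t|=x\Bigr].$$

Two bridges of $|Z|$ ending at $x<x'$ can be coupled in this order: run them backwards independently until they meet, and together afterwards. Hence $\ell$ is non-increasing. (Monotonicity properties of $pe^{-a\Phi}$ also play a part in [8, 17].) Since $a/2\ge|h|/t$, the function $p\,e^{-a\Phi-ax/2}$ is non-increasing on $[0,\infty)$.

(c) Let $w(y):=(1-y)^{-3/4}(1+y)^{-1/4}$. For $x\ge0$, part (a) gives

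$$\partial_x\log w(u)=c\,\frac{u+1/2}{1-u^2}\ge au+\frac a2 .$$

So $p/w(u)$ is non-increasing. Regard $p$ and $c$ as functions of $y=u(t,x)\in[0,1)$. Chebyshev's integral inequality for the finite measure $w\,dy$ yields

$$\int_0^1(1-y^2)p\,dy\ge\alpha\int_0^1p\,dy,\qquad \alpha:=\frac{\int_0^1(1-y^2)w\,dy}{\int_0^1w\,dy}.$$

Using (a) twice and $dy=c\,dx$, we obtain

$$\Gamma_\nu'(t)=\int_0^1c\,p\,dy\ge\alpha a\int_0^1p\,dy\ge\alpha a^2\int_0^1\frac{1-y^2}{c}\,p\,dy=\alpha a^2\bigl(1-\Gamma_\nu(t)\bigr).\qquad\square$$

The exponent $4$ arises because, beyond first order, the functional is sensitive only to the *primitive* of a perturbation of $\gamma_\nu$.

**Proposition 4.4.** *Let $\nu,\nu'$ be admissible, and let $\nu$ satisfy* (11). *Assume that $\eta:=\gamma_{\nu'}-\gamma_\nu$ vanishes on some interval $[T,1)$ and has integral zero. Put*

$$D(t):=\int_t^1\eta\,dv,\qquad \kappa:=\sup_{t<1}\,\bar t^{-1/2}|D(t)|,$$

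*and, with $c$ and $P$ belonging to $\nu$,*

$$f:=\tfrac12(Dc^2+D^2c^3),\qquad \lambda(t,\cdot):=\int_t^1P_{t,v}f(v,\cdot)\,dv,\qquad K(t):=|\lambda(t,\cdot)|_{2,t}.$$

*There are $\kappa_0,C>0$, depending only on $\Lambda$, such that for $\kappa\le\kappa_0$*

$$\Bigl|\mathcal P(\nu')-\mathcal P(\nu)-\int G_\nu\,d(\nu'-\nu)-\frac12\int_0^1W_\nu D^2dt\Bigr|\le C\|D\|_*\bigl(\|K\|_*+\kappa\|D\|_*\bigr). \tag{13}$$

*Moreover $\|K\|_*\le C\|D\|_*$, so that*

$$\mathcal P(\nu')-\mathcal P(\nu)\le\int G_\nu\,d(\nu'-\nu)+C\|D\|_*^2 . \tag{14}$$

**Proof.** Let $\kappa_0\le1$. Lemma 4.2 gives

$$|\lambda(t,\cdot)|_{3,t}\le C\int_t^1\frac{|D(v)|}{\bar v}\,dv=C\int_0^1|D(1-y\bar t)|\,\frac{dy}y . \tag{15}$$

The function $t\mapsto D(1-y\bar t)$ has norm at most $y^{1/4}\|D\|_*$. So $\|K\|_*\le C\|D\|_*$ by Minkowski's inequality. Also $K(t)\le C\kappa\bar t^{1/2}$.

Put $F:=\Phi_\nu+\lambda$. Then $|F_{xx}|\le C\bar t^{-1/2}$, so $|DF_{xx}|\le1/2$ if $\kappa_0$ is small. Thus $x\mapsto y:=x-D(t)F_x(t,x)$ is a diffeomorphism of $\mathbb R$, and we can define

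$$\widetilde F(t,y):=F(t,x)-\tfrac12D(t)F_x(t,x)^2 .$$

Differentiation gives

$$\widetilde F_y=F_x,\qquad \widetilde F_{yy}=\frac{F_{xx}}{1-DF_{xx}},\qquad \widetilde F_t=F_t-\tfrac12\eta F_x^2 .$$

Let $R:=\widetilde F_t+\frac12(\widetilde F_{yy}+\gamma_{\nu'}\widetilde F_y^2)$. The terms containing $\eta$ cancel. From (3) and $\mathcal L\lambda=-f$ we get

$$2R=\gamma_\nu\lambda_x^2+D(F_{xx}^2-c^2)+D^2(F_{xx}^3-c^3)+\frac{D^3F_{xx}^4}{1-DF_{xx}} .$$

Therefore $|R|\le C\bar t^{-3/2}(K^2+|D|K+\kappa D^2)$.

The difference $\widetilde F-\Phi_{\nu'}$ vanishes at time $T$. It solves a linear backward heat equation with source $R$ and with the bounded drift $\frac12\gamma_{\nu'}\partial_y(\widetilde F+\Phi_{\nu'})$, which is Lipschitz in $y$. Since $D(0)=0$, we have $\widetilde F=F$ at time $0$. The Feynman–Kac formula now gives

$$|\Phi_{\nu'}(0,h)-\Phi_\nu(0,h)-\lambda(0,h)|\le\int_0^T\|R(t,\cdot)\|_\infty\,dt .$$

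Finally,

$$2\lambda(0,h)=\int_0^1(D\Gamma_\nu'+D^2W_\nu)\,dt=\int_0^1(\eta\Gamma_\nu+D^2W_\nu)\,dt .$$

This proves (13), and (14) follows from $W_\nu\le C\bar t^{-3/2}$. □

For the rest of this section we return to $r(t)=t$, $h=0$ and $\beta=\infty$.

**Lemma 4.5.** *Let $t\in[0,1)$, and let $\nu$ have total mass at most $\Lambda\bar t^{-1/2}$. Then*

$$1-\Gamma_\nu(t)\asymp\mathbb P\bigl(|X_t|\le\sqrt{\bar t}\bigr)\asymp\chi(\nu)\sqrt{\bar t}.$$

*If $\nu'$ obeys the same bound and agrees with $\nu$ on $[0,t)$, then $\chi(\nu')\asymp\chi(\nu)$. The constants depend only on $\Lambda$.*

**Proof.** In (12), write $Z_v$ as $vx/t$ plus a Brownian bridge. This shows that the logarithm of (12) is $2\Lambda\bar t^{-1/2}$-Lipschitz in $x$. A centred Gaussian law gives no unit interval more mass than it gives $[-1,1]$. Summing over unit intervals in the variable $x/\sqrt{\bar t}$, we obtain for every fixed $b>0$

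$$\mathbb E\exp(-bX_t^2/\bar t)\asymp\mathbb P\bigl(|X_t|\le\sqrt{\bar t}\bigr).$$

For $t=0$ this is trivial.

It now suffices to bound two functions of $x$ above and below by positive multiples of such Gaussians. The first is $1-u(t,x)^2$. For $x\ge0$ it is comparable to $1-u(t,x)=2\,\mathbb P(X_1<0\mid X_t=x)$, and this probability lies between the two values $\mathbb P(B_1>x/\sqrt{\bar t}\pm\Lambda)$. The second is $\sqrt{\bar t}$ times the transition density from $(t,x)$ to $(1,0)$. After rescaling $[t,1]$ to unit length the drift is bounded by $\Lambda$, so Aronson's two-sided Gaussian bounds [1] apply. This proves the first claim.

By (4), $\|\Phi_\nu-\Phi_{\nu'}\|_\infty\le\Lambda\sqrt{\bar t}/2$. By (12), the density ratio of the two laws of $X_t$ then lies in $[e^{-\Lambda^2},e^{\Lambda^2}]$. This gives the second claim. □

**Proof of Theorem 4.1.** Put $\Delta_k:=\mathcal P_k-\mathcal P_{k+1}$, where $\mathcal P_0:=\mathcal P(0)$.

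(a) *Existence and stationarity.* Write $\mathcal P(\nu)=Q(\nu)+\frac12\int_0^1\bar t\gamma_\nu\,dt$, with $Q(\nu):=\Phi_\nu(0,0)-\frac12\int_0^1\gamma_\nu\,dt$. By (5) and comparison on $[0,T]$, we have $Q\ge0$ and

$$|Q(\nu)-Q(\nu')|\le\sqrt{1-T}+\int_0^T|\gamma_\nu-\gamma_{\nu'}|\,dt\qquad\text{for }T<1 .$$

A minimizing sequence therefore has locally bounded mass on $[0,1)$. Any vague limit point has at most $k$ atoms, and it is a minimizer by Fatou's lemma.

Let $\nu_k$ be a minimizer, and write $\gamma_k,\Gamma_k,W_k,G_k$ for the associated functions. Varying the mass and the position of an atom in (8) gives

$$G_k(q)=0,\qquad \Gamma_k(q)=q\qquad\text{at every atom }q. \tag{16}$$

At $q=0$ the second identity holds by symmetry.

(b) *The measures $\nu_k$ satisfy* (11) *uniformly in $k$.* Let $q$ be an atom, and let $q'$ be the next atom, or $1$ if there is none. Put $z:=\alpha\gamma_k(q)^2\bar q$ and $l:=(q'-q)/\bar q\in(0,1]$. By (16), $1-\Gamma_k(t)$ and $1-t$ agree at $q$ and have the same integral over $[q,q']$. Lemma 4.3 then gives

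$$\int_0^l(1-y)\,dy\le\int_0^le^{-zy}dy .$$

The function $l\mapsto\int_0^l(1-y-e^{-2y})\,dy$ first increases and then decreases, and it is positive at $l=1$. So it is positive on $(0,1]$. Hence $z<2$, which gives (11) with $\Lambda=\sqrt{2/\alpha}$.

(c) *Adding or deleting a last atom.* Let $q$ be the largest atom, with $q:=0$ if $\nu_k=0$. Since $1-\Gamma_k(q)=\bar q$, Lemma 4.5 gives $\chi_k\asymp\sqrt{\bar q}$. It also gives

$$1-\Gamma_{\nu'}(t)\asymp\sqrt{\bar q\,\bar t}\qquad\text{for }t\in[q,1),$$

for every $\nu'$ that agrees with $\nu_k$ on $[0,q)$ and has mass at most $(\Lambda+1)\bar q^{-1/2}$.

Add an atom of mass $\bar q^{-1/2}$ at $1-\delta\bar q$. By (8), the functional changes by at most

$$\tfrac12\bar q^{-1/2}\int_0^{\delta\bar q}\bigl(y-C^{-1}\sqrt{\bar qy}\bigr)dy .$$

For a small fixed $\delta$ this is a negative multiple of $\bar q^{3/2}$. Thus $\Delta_k>0$ for all $k\ge0$, and $\nu_k$ has exactly $k$ atoms. Deleting the last atom raises the functional by at most $C\bar q^{3/2}$, again by (8). We have shown that

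$$\chi_k\asymp\bar q_k^{1/2},\qquad C^{-1}\Delta_{k-1}\le\bar q_k^{3/2}\le C\Delta_k . \tag{17}$$

It remains to estimate $\Delta_k$, and we may assume that $k$ is large.

(d) *One has $\Delta_{k-1}\le Ck^{-5}$.* By (17) we may assume $\bar q_k>k^{-10/3}$. Let $n_j$ be the number of atoms with $2^{-j-1}<\bar t\le2^{-j}$. Since $\sum_jn_j=k$, there is a $j$ with $n_j\ge C^{-1}k2^{-j/10}$. For this $j$ we have $2^{-j}\ge\bar q_k$, so $n_j\ge C^{-1}k^{2/3}$.

By (b), these $n_j$ atoms have total mass at most $C2^{j/2}$. So there are three consecutive ones that span a length at most $C2^{-j}/n_j$, with the middle one of mass at most $C2^{j/2}/n_j$. Distribute the middle mass between the outer two atoms, keeping the barycentre.

In Proposition 4.4 we then have $|D|\le C2^{-j/2}n_j^{-2}$ on the span and $D=0$ elsewhere. Hence

$$\kappa\le Cn_j^{-2},\qquad \|D\|_*^2\le C2^{-j/2}n_j^{-5}\le Ck^{-5}.$$

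The linear term in (14) vanishes by (16). This proves the claim.

(e) *Under* (F), *one has $\Delta_k\ge C^{-1}k^{-5}$.* Atomic measures are dense, so $\mathcal P_k\to\mathcal P_\infty$ by (4). By (b), Helly's theorem and uniqueness of $\mu$, it follows that $\nu_k\to\mu$ vaguely.

The proof of Corollary 3.2 provides an open interval $U\subset S$, with closure in $(0,1)$, on which $\gamma$ is Lipschitz. Choose $t_0\in U$ with $\rho_0:=\gamma'(t_0)>0$. Let $U'\subset U$ be a compact interval centred at $t_0$. Call the intervals between consecutive atoms of $\nu_k$ *cells*. The lengths of the cells meeting $U'$ tend to zero uniformly, and $\gamma_k\to\gamma$ uniformly on $U'$.

By (7), $G_k'''=\gamma_kW_k-\frac12\mathbb Ec_x^2$. The remark after (7) and Lemma 4.2 give, on $U$,

$$dG_k'''=W_k\,d\nu_k+H_k\,dt,$$

where

$$|H_k|\le C,\qquad |H_k(t)-H_k(v)|\le C\bigl(|t-v|+|\gamma_k(t)-\gamma_k(v)|\bigr).$$

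By (16), $G_k$ has double zeros at both ends of each cell. So $G_k''$ and $G_k'''$ have zeros in each cell, and both tend to zero uniformly on $U'$. In particular, $W_k\ge(\Gamma_k')^{3/2}\ge1-o(1)$ there.

It follows that the mean of $H_k$ over $U'$ is at most $-\mu(U')/|U'|+o(1)$. Its oscillation is at most $C|U'|+o(1)$. Fixing $U'$ short enough, we get $H_k\le-\rho_0/2$ on $U'$ for large $k$.

The middle half of $U'$ contains a cell $[a,b]$ of length $l\ge C^{-1}/k$. The remainder formula for cubic Hermite interpolation gives

$$G_k\bigl(\tfrac{a+b}2\bigr)\le-\rho_0l^4/768 .$$

Integration by parts gives $\int_a^bG_k'''(t)(t-a)(b-t)\,dt=0$. Hence $G_k'''(a+)\ge\rho_0l/4$ and $G_k'''(b-)\le-\rho_0l/4$. On the two neighbouring cells $G_k'''$ decreases and has a zero, so $G_k'''(a-)\le0\le G_k'''(b+)$. Since $W_k\le C$, the atoms at $a$ and $b$ both have mass at least $l/C$.

For small $\delta$ we can therefore move mass $\delta l/2$ from each of them to the midpoint. By (14), the functional changes by at most $-\delta\rho_0l^5/768+C\delta^2l^5$. A small fixed $\delta$ proves the claim.

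The theorem follows from (17), (d) and (e). □

## 5. Proof of Theorem 3.1

In this section $\xi,h,\beta$ are arbitrary, and $u,c,X,P$ belong to $\mu$. We write $c_t:=c(t,X_t)$ and $M_t:=u(t,X_t)$. The martingale $M$ is bounded, $dM=c\,dB$, and its limit $M_1$ is a subgradient of $g$ at $X_1$.

### 5.1. Proof of the lower bound in (ii), and of (iii)

Let $A(t):=\int_t^1\gamma\,dv$. For an interval $J$, let $\mathcal E(J)$ be the squared $L_2(J)$-distance from $A$ to the affine functions.

**Proposition 5.1.** *Fix $T<1$. Let $\nu$ be admissible and finitely supported. Partition $[0,T)$ into intervals $J=[a_J,b_J)$ of length at most $l$, on each of which $\gamma_\nu$ is constant. If $l$ is small enough, then*

$$\mathcal P(\nu)-\mathcal P_\infty\ge\frac{1-Cl}2\sum_JW(a_J)\,\mathcal E(J).$$

*The constant and the threshold for $l$ depend only on $T$ and the model.*

**Proof.** (a) Let $\phi$ be an adapted, absolutely continuous process with $1/2\le\phi'\le3/2$. Assume that it maps each $J$ onto itself and that $\phi_t=t$ for $t\ge T$. Put

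$$Y_t:=h+\int_0^t\gamma_\nu M\phi'\,dv+\int_0^t\sqrt{\phi'}\,dB .$$

Since $\gamma_\nu(\phi_t)=\gamma_\nu(t)$, the drift of $\Phi_\nu(\phi_t,Y_t)$ equals

$$\phi'\gamma_\nu\bigl(M\,\partial_x\Phi_\nu-\tfrac12(\partial_x\Phi_\nu)^2\bigr)\le\tfrac12\phi'\gamma_\nu M^2 .$$

Hence

$$\Phi_\nu(0,h)\ge\mathbb E\Bigl[g(Y_1)-\frac12\int_0^1\gamma_\nu M^2\phi'\,dt\Bigr].$$

For $\mu$, $X$ and $\phi_t=t$ the same computation gives equality. Subtract the two relations and use $g(Y_1)-g(X_1)\ge M_1(Y_1-X_1)$, together with

$$\mathbb E\,M_1(Y_1-X_1)=\mathbb E\int_0^1\bigl[(\gamma_\nu\phi'-\gamma)M_t^2+c_t(\sqrt{\phi'}-1)\bigr]dt .$$

After dropping the non-negative term (9), we obtain

$$\mathcal P(\nu)-\mathcal P_\infty\ge\sum_J\mathbb E\int_J\Bigl[\tfrac12\gamma_\nu M_t^2(\phi'-1)+c_t\bigl(\sqrt{\phi'}-1\bigr)\Bigr]dt . \tag{18}$$

(b) We choose $\phi$ on $J=[a,b)$. Let $e$ be $A$ minus its affine projection in $L_2(J)$, and let $z(t):=\int_a^te\,dv$. Then

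$$z(a)=z(b)=0,\qquad \int_Jz\,dt=0,\qquad \int_Jz\gamma\,dt=\int_JeA\,dt=\mathcal E(J).$$

The function $w(t):=\mathbb E[c_ac_t^2]$ is Lipschitz by (6), uniformly in $J$. Its value $w(a)=W(a)$ is bounded away from zero for $a\le T$. Set

$$\zeta:=2W(a)\,z/w,\qquad \phi_t:=t+c_a\zeta(t).$$

From $|e|\le Cl$ and $\|z\|_{L_2(J)}\le l\|e\|_{L_2(J)}$ we get

$$|\zeta'|\le Cl,\qquad \int_J(\zeta')^2dt\le4(1+Cl)\,\mathcal E(J).$$

So $\phi$ is allowed in (a) when $l$ is small.

By (6), $c_t$ is a supermartingale, so $\mathbb E[c_a^2c_t]\le W(a)$. Expanding the square root shows that the term of (18) belonging to $J$ is at least

$$\frac12\int_J\zeta'\,\mathbb E\bigl[c_a(c_t+\gamma_\nu M_t^2)\bigr]dt-\frac{1+Cl}8\,W(a)\int_J(\zeta')^2dt .$$

By (6), the expectation in the first integral has derivative $(\gamma_\nu-\gamma)w$. The first term therefore equals

$$W(a)\int_Jz\,(\gamma-\gamma_\nu)\,dt=W(a)\,\mathcal E(J).$$

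The subtracted term is at most $\frac12(1+Cl)W(a)\mathcal E(J)$. □

Now let $\nu_k$ have at most $k$ atoms. Partition $[0,T)$ by these atoms and by $\lceil\sqrt k\rceil$ equally spaced points. This gives at most $k+o(k)$ intervals, with mesh tending to zero.

The squared $L_2[0,1]$-distance from $y^2/2$ to the affine functions is $1/720$. Hence $\mathcal E(J)/|J|^5\to\rho(t)^2/720$ as $J\ni t$ shrinks, at every $t$ with $\gamma'(t)=\rho(t)$. By Fatou's lemma and Hölder's inequality,

$$\int_0^T\Bigl(\frac{W\rho^2}{720}\Bigr)^{1/5}dt\le\liminf_k\sum_J\bigl(W(a_J)\mathcal E(J)\bigr)^{1/5}\le\liminf_k\Bigl(k^4\sum_JW(a_J)\mathcal E(J)\Bigr)^{1/5}. \tag{19}$$

Applying Proposition 5.1 and letting $T\uparrow1$ gives $\liminf_kk^4(\mathcal P_k-\mathcal P_\infty)\ge\mathcal I^5/1440$.

For (iii), let $y$ be a limit point of the left-hand side there. Let $\mathcal I_1,\mathcal I_2$ be the parts of $\mathcal I$ over $[0,x]$ and $[x,1]$. Add $x$ to the partitions and repeat (19) on each side of $x$. This gives

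$$\frac{\mathcal I_1^5}{y^4}+\frac{\mathcal I_2^5}{(1-y)^4}\le\mathcal I^5,$$

with $0/0:=0$. We show below that $\mathcal I<\infty$. The equality case of Hölder's inequality then forces $y=\mathcal I_1/\mathcal I$.

### 5.2. Preparations for the upper bounds

We first bound the singularity of the Parisi measure.

**Lemma 5.2.** *The measure $\mu$ satisfies* (11) *with $\Lambda=\Lambda(\xi,h)$.*

**Proof.** Use (5) for $\mu$ and for the admissible measure with no mass in $[0,1)$. This gives

$$\frac12\int_0^1\gamma(1-r)\,dt\le\mathcal P_\infty\le|h|+1+\beta^{-1}\log2 .$$

Since also $\gamma\le\beta$, the value $\gamma(1/2)$ is bounded independently of $\beta$.

Let $t\in S\cap[1/2,1)$. Either $\gamma(t)\le4|h|$, or Lemma 4.3 and (10) give

$$\alpha\gamma(t)^2\le\frac{r'(t)}{1-r(t)}\le\frac C{\bar t}.$$

The bound extends to all $t$ because $\gamma$ is constant on the gaps of $S$. □

Next we show that the remainder in (13) is negligible for oscillating perturbations. As in [13], we treat $[0,T]$ and $[T,1)$ separately.

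**Lemma 5.3.** *Take $\nu=\mu$ in Proposition 4.4, and consider a sequence of perturbations with $\kappa_n\to0$. Suppose that $e_n:=n^2D_n$ satisfies*

$$\sup_n\|e_n\|_*<\infty,\qquad \lim_{T\uparrow1}\limsup_n\|e_n1_{[T,1)}\|_*=0,\qquad \sup_t\Bigl|\int_0^te_n\,dv\Bigr|\to0 .$$

*Then the right-hand side of* (13) *is $o(n^{-4})$.*

**Proof.** We must show that $n^2\|K_n\|_*\to0$. Fix $T<1$ and split

$$2f_n=D_nc^21_{[0,T)}+D_nc^21_{[T,1)}+D_n^2c^3 .$$

By the argument at (15), the last two terms contribute at most $C\|e_n1_{[T,1)}\|_*+C\kappa_n\|e_n\|_*$ to $n^2\|K_n\|_*$.

The first term contributes to $2n^2\lambda_n$ the function

$$\int_t^Te_n(v)\,P_{t,v}\bigl[c(v,\cdot)^2\bigr](x)\,dv\qquad\text{for }t\le T,$$

and nothing for $t>T$. By (6), the factor multiplying $e_n$ is bounded and Lipschitz in $v$, uniformly in $(t,x)$. Integration by parts shows that this function tends to zero uniformly. Its third $x$-derivative stays bounded by (15). By interpolation, its first two $x$-derivatives also tend to zero uniformly. Now let $n\to\infty$ and then $T\uparrow1$. □

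Finally, we need a quadrature rule with nodes in a prescribed support. For probability measures $\sigma,\pi$ on $[0,1]$ put

$$d[\sigma,\pi](y):=\int(y-v)_+\,(\sigma-\pi)(dv),\qquad y\in[0,1].$$

Clearly $|d[\sigma,\pi]|\le1$.

**Lemma 5.4.** *For every integer $L\ge5$ there is a function $d_L$ on $[0,1]$ with $|d_L|\le1$ and $\int_0^1d_L\,dy=0$ such that the following hold.*

(i) *$L^4\int_0^1d_L^2\,dy\to1/720$ as $L\to\infty$.*

(ii) *To each $\sigma$ one can assign a probability measure $\pi(\sigma)$, with the same mean and carried by at most $L+1$ points of $\operatorname{supp}\sigma$, so that*

$$\omega(\sigma):=\bigl\|d[\sigma,\pi(\sigma)]-d_L\bigr\|_\infty\to0$$

*as $\sigma$ tends weakly to Lebesgue measure.*

**Proof.** Let $\pi_L$ be Gregory's quadrature rule. It gives the points $0,1/L,\dots,1$ the masses

$$\frac1L\Bigl(\frac38,\frac76,\frac{23}{24},1,\dots,1,\frac{23}{24},\frac76,\frac38\Bigr).$$

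Put $d_L:=d[\mathrm{Leb},\pi_L]$. On $[2/L,1-2/L]$ one computes $d_L(y)=(z^2-z+\frac16)/(2L^2)$, where $z$ is the fractional part of $Ly$. On each of the two remaining intervals $d_L=O(L^{-2})$, with integral zero. This gives $\int_0^1d_L\,dy=0$ and (i).

The measures allowed in (ii) form a compact set. It is non-empty, since it contains a measure carried by the extreme points of $\operatorname{supp}\sigma$. Let $\pi(\sigma)$ minimize the norm in (ii).

If $\sigma$ tends to Lebesgue measure, move the atoms of $\pi_L$ to nearest points of $\operatorname{supp}\sigma$. Then correct the mean by transferring a mass $o(1)$ between the first and last atoms. These competitors tend to $\pi_L$, so $\omega(\sigma)\to0$. □

### 5.3. Proof of (i) and of the upper bound in (ii)

Fix $L\ge5$ and a continuous weight $V$ on $[0,1)$ with $V(t)\asymp\bar t^{-3/2}$. In steps (a)–(c) the constants $C$ depend only on $\xi$, $h$ and these two bounds for $V$.

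(a) *The net.* Given $n$, let $n_1:=\lceil n^{9/10}\rceil$. Let $T_n:=1-n_1^{-10}$ be the last interior knot of $\tau^{n_1,1/10}$.

Fill in the jumps of the graph of $\gamma$, to obtain a continuous monotone curve from $(0,0)$ to $(T_n,\gamma(T_n))$. An arc of this curve lies over an interval $J$ of length $l_J$ and has a height $m_J$. It represents a part $\mu_J$ of $\mu$, which has mass $m_J$ and is carried by $J\cap S$. An atom of $\mu$ may be shared between arcs. Define the *cost* of the arc by

$$\varepsilon_J:=l_J^3\,m_J^2\,\max_JV .$$

Cut the curve above the knots of $\tau^{n_1,1/10}$. Then cut each piece, from left to right, into arcs of cost exactly $n^{-5}$ and at most one arc of smaller cost. The mesh tends to zero, and $\bar t$ varies by a factor of at most $2^{10}$ on each $J$. (In the extreme case $\gamma=\bar t^{-1/2}$, arcs of full cost have length of order $\bar t^{9/10}/n$, which is the spacing of $\tau^{n,1/10}$.)

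(b) *The number of arcs.* On the interior of $J$ put $\rho_n:=m_J/l_J$ and $\psi_n:=\varepsilon_J^{1/5}/l_J$. Set both to zero on $[T_n,1)$. Then $\psi_n\le C\bar t^{-3/10}\rho_n^{2/5}$, and Lemma 5.2 gives

$$\int_0^1\bar t^{3/5}\rho_n\,dt\le C\int\bar t^{3/5}d\mu\le C .$$

By Hölder's inequality, for every Borel set $E\subset[0,1)$,

$$\int_E\psi_n\,dt\le C\Bigl(\int_E\bar t^{-9/10}dt\Bigr)^{3/5}. \tag{20}$$

Since $\gamma'=\rho$ almost everywhere, $\psi_n\to(V\rho^2)^{1/5}$ almost everywhere. By (20) the convergence also holds in $L_1$. In particular,

$$\mathcal I_V:=\int_0^1(V\rho^2)^{1/5}dt<\infty,$$

and so $\mathcal I<\infty$, because $W\le CV$. The number of arcs is at most $n\int_0^1\psi_n\,dt+n_1$.

(c) *The approximating measure.* If $l_Jm_J>0$, rescale $\mu_J$ to a probability measure $\sigma_J$ on $[0,1]$, replace it by $\pi(\sigma_J)$, and scale back. Otherwise $\mu_J$ is zero or a single atom, and we keep it. Keep also the restriction of $\mu$ to $(T_n,1]$. Call the resulting admissible measure $\mu_n$.

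Each replacement preserves mass and mean, and the new atoms lie in $S$. Hence $\int G_\mu\,d(\mu_n-\mu)=0$. Moreover, $D_n(t):=\int_t^1(\gamma_{\mu_n}-\gamma)\,dv$ vanishes at $0$ and on $[T_n,1]$. On an interval $J$ with left end $a$,

$$D_n(t)=l_Jm_J\,d_J\Bigl(\frac{t-a}{l_J}\Bigr),\qquad d_J:=d[\sigma_J,\pi(\sigma_J)],$$

where $d_J:=0$ if no replacement was made. Since $\varepsilon_J\le n^{-5}$,

$$n^4\int_JVD_n^2\,dt\le\|d_J\|_{L_2}^2\int_J\psi_n\,dt . \tag{21}$$

Thus $\|D_n\|_*^2\le Cn^{-4}$. On $J$ we also have $m_J\le C\bar t^{-1/2}$, so

$$\bigl(\bar t^{-1/2}|D_n|\bigr)^3\le\bar t^{-3/2}l_J^3m_J^3\le Cn^{-5}\bar t^{-1/2}\le Cn^{-1/2}.$$

Therefore $\kappa_n\le Cn^{-1/6}$.

Now move the mass of $(T_n,1]$ to the point $1$ if $\beta<\infty$, and discard it if $\beta=\infty$. By (4) and Lemma 5.2, this changes the functional by at most $C\sqrt{1-T_n}\le Cn^{-9/2}$. Consequently

$$\mathcal P_k\le\mathcal P(\mu_n)+Cn^{-9/2}\qquad\text{if }\ k\ge(L+1)\Bigl(n\int_0^1\psi_n\,dt+n_1\Bigr)+1 . \tag{22}$$

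(d) *Proof of* (i). Take $V=\bar t^{-3/2}$ and $L=5$. By (14), (20) and (22), we have $\mathcal P_k-\mathcal P_\infty\le Cn^{-4}$ whenever $n\ge n_0$ and $k\ge Cn$. The constants $C$ and $n_0$ do not depend on $\beta$. The remaining values of $k$ are covered by $\mathcal P_1-\mathcal P_\infty\le\int_0^1\gamma\,dt\le2\Lambda$.

(e) *Proof of the upper bound in* (ii). Take $V=W+\delta\bar t^{-3/2}$ with $\delta>0$. Put $\omega_n:=\omega(\sigma_J)$ on each $J$ where a replacement was made, and $\omega_n:=0$ elsewhere.

Let $t$ be a point with $\gamma'(t)>0$ that is not an end of any of the intervals. The measures $\sigma_J$ with $J\ni t$ tend to Lebesgue measure, so $\omega_n(t)\to0$. Since $\omega_n\le2$ and $\psi_n\to(V\rho^2)^{1/5}$ in $L_1$, we get $\int_0^1\psi_n\omega_n^2\,dt\to0$.

Let $D_n^0$ be defined like $D_n$, but with $d_L$ in place of each $d_J$. As in (21),

$$n^4\int_0^1V(D_n-D_n^0)^2dt\to0,\qquad \limsup_nn^4\int_0^1V(D_n^0)^2dt\le\mathcal I_V\|d_L\|_{L_2}^2 . \tag{23}$$

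We check the three conditions of Lemma 5.3. The first two follow from (20) and (21). For the third, $D_n^0$ has mean zero on every $J$, so

$$n^2\Bigl|\int_0^tD_n^0\,dv\Bigr|\le\bigl(\max_Jl_J\bigr)^{1/2}\,n^2\|D_n^0\|_{L_2}\to0 .$$

By (23), the same holds for $D_n$.

Lemma 5.3, (13), (23) and $W\le V$ now give

$$\limsup_nn^4\bigl(\mathcal P(\mu_n)-\mathcal P_\infty\bigr)\le\tfrac12\,\mathcal I_V\|d_L\|_{L_2}^2 .$$

For large $k$, the choice $n:=\lfloor k/((L+1)(\mathcal I_V+\delta))\rfloor$ is allowed in (22). Hence

$$\limsup_kk^4(\mathcal P_k-\mathcal P_\infty)\le\tfrac12(L+1)^4\|d_L\|_{L_2}^2\,(\mathcal I_V+\delta)^5 .$$

Let $L\to\infty$ and then $\delta\downarrow0$. By dominated convergence $\mathcal I_V\to\mathcal I$, so the right-hand side tends to $\mathcal I^5/1440$. □

## Appendix

**Proof of Lemma 4.2.** Both estimates are clear for $j=0$. Assume that they hold up to $j-1$, and let $Q_\tau$ be the heat semigroup.

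First let $\bar v\ge\bar t/2$. Then the norms $|\cdot|_{j,t'}$ with $t'\in[t,v]$ are uniformly equivalent. The function $\varphi(t):=P_{t,v}f$ satisfies

$$\varphi(t)=Q_{v-t}f+\int_t^vQ_{t'-t}\bigl(\gamma_\nu u\varphi_x\bigr)(t')\,dt' .$$

For $\tau\le\bar t$ we have $|Q_\tau f|_{j,t}\le C(\bar t/\tau)^{1/2}|f|_{j-1,t}$. By (11) and the induction hypothesis,

$$|(\gamma_\nu u\varphi_x)(t')|_{j-1,t}\le C\bar t^{-1}|\varphi(t')|_{j,t}.$$

Gronwall's lemma with the kernel $(\bar t\,(t'-t))^{-1/2}$ therefore gives

$$|P_{t,v}f|_{j,t}\le C\min\Bigl\{|f|_{j,v},\ \Bigl(\frac{\bar t}{v-t}\Bigr)^{1/2}|f|_{j-1,v}\Bigr\}.$$

For $\bar v=\bar t/2$, divide $[t,v]$ into $j$ equal parts and apply the second bound with the indices $j,\dots,1$. This yields $|P_{t,v}f|_{j,t}\le C\|f\|_\infty$. The same estimate holds for all larger $v$, because the transition operators are contractions in the supremum norm. This proves the assertion for $P_{t,v}$. The assertion for $u$ follows from $u(t,\cdot)=P_{t,v}u(v,\cdot)$ and $|u|\le1$. □
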